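\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Kor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assumption}[Thm]{General Assumptions}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\title{Vector bundles on acyclic affine fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the \'etale analogue of the generalized Serre question has a negative answer in dimension $4$. In characteristic $3$ we give an explicit smooth hypersurface in $\A^5$ which has the rational Chow groups of affine space and, away from $3$, also its \'etale cohomology and fundamental group, but which carries a vector bundle that is not stably trivial. The bundle comes from $2$-primary torsion in a Chow group, and such torsion cannot occur in lower dimension. Over $\C$, the construction gives a smooth affine fivefold with the same kind of bundle whose reduced homology groups are finite $3$-groups. In the opposite direction, we prove that all vector bundles are trivial on a rationally connected, topologically contractible smooth affine complex fourfold with a non-trivial $\Gm$-action.
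\end{abstract}

\tableofcontents

\section{Introduction}

Is every algebraic vector bundle on a topologically contractible smooth affine complex variety $X$ trivial? This is the generalized Serre question (cf. \cite[\S 8]{Z}, \cite[Question 6]{AO}), and its first unsettled cases are the dimensions $3$ and $4$. In these dimensions the problem has two parts. One is the vanishing of the groups $CH^i(X)_\Q := CH^i(X)\otimes\Q$ for $i \geq 1$, which is predicted by the conjectures of Bloch and Beilinson. The other is a problem with finite coefficients, about which those conjectures say nothing.

In dimension $3$ the second part causes no difficulty. Liu and Roy recently answered the question affirmatively for threefolds having a smooth compactification $\overline X$ with $CH_0(\overline X) = \Z$, among them all Koras--Russell threefolds (cf. \cite{LR}; see also \cite{Sy3}). In dimension $4$, Syed gave a cohomological criterion for the triviality of all vector bundles (cf. \cite[Corollary 3.21]{Sy1}). He verified it for certain bicyclic coverings and suggested on this basis that the answer is positive for fourfolds (cf. \cite{Sy2}). The main tools in these papers, such as localization, transfers and the norm residue theorem, are available in every characteristic. It is therefore natural to ask whether \'etale contractibility and the vanishing of rational Chow groups already force all vector bundles on a smooth affine fourfold to be trivial. We show that they do not.

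In positive characteristic, the point is the only \'etale contractible smooth variety (cf. \cite{HSS}). One thus has to disregard the characteristic:

\begin{Def}\label{Contractible}
Let $k$ be an algebraically closed field of characteristic $\ell \geq 0$. A smooth connected $k$-variety $X$ is called contractible away from $\ell$ if
\begin{itemize}
\item $H^i_{\et}(X,\Z/m) = 0$ for all $i \geq 1$ and all $m$ invertible in $k$;
\item every connected \'etale Galois cover of $X$ whose degree is invertible in $k$ is trivial.
\end{itemize}
\end{Def}

Affine spaces and topologically contractible smooth complex varieties satisfy these conditions. Our main result is the following (cf. Theorem \ref{Line} and Section \ref{Ex3}):

\begin{Thm}\label{Main}
Let $k$ be algebraically closed of characteristic $3$ and let $X \subset \A^5_k$, with coordinates $s,x_0,x_1,x_2,x_3$, be the hypersurface
\[
\Res_t\,(t^4 - st + 1,\; x_0 + x_1t + x_2t^2 + x_3t^3) + x_0 = s.
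\]
Then
\begin{itemize}
\item[(a)] $X$ is a smooth affine fourfold which is contractible away from $3$;
\item[(b)] $CH^i(X)_\Q = 0$ for $i \geq 1$;
\item[(c)] the line $\{x_0 = x_1 = 1,\ x_2 = x_3 = 0\}$ lies on $X$, and its classes in $CH^3(X)$ and in $K_0(X)$ are not divisible by $2$.
\end{itemize}
In particular, $X$ carries a vector bundle of rank $3$ which is not stably trivial.
\end{Thm}

The dimension is optimal: in dimension $\leq 3$, contractibility away from $\ell$ excludes all torsion of order prime to $\ell$ in Chow groups (cf. Corollary \ref{Threefolds}). By (c), the variety $X$ is not stably $\A^1$-contractible, even after inverting $3$. So the analogue of the conjecture of Asok and {\O}stv{\ae}r on stable $\A^1$-contractibility (cf. \cite[Conjecture 5.5.3.11]{AO}) also fails in dimension $4$. There are similar examples of larger dimension in every odd characteristic (cf. Section \ref{ExOdd}). All of them arise from one construction:

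\begin{Def}\label{NT}
Let $B' \rightarrow B$ be a finite \'etale morphism of degree $n$ between affine $k$-varieties and let $c \in \mathcal{O}(B)$. Let $E \rightarrow B$ be the vector bundle whose module of sections is $\mathcal{O}(B')$, and let $N, \Tr: E \rightarrow \A^1$ be the norm and the trace. The norm-trace hypersurface of $(B',c)$ is the closed subscheme
\[
X = \{N(x) + \Tr(x) = c\} \subset E.
\]
We write $\pi: X \rightarrow B$ for the projection.
\end{Def}

\begin{Assumption}\label{Assumptions}
Whenever we use Definition \ref{NT}, we require that
\begin{itemize}
\item $k$ is algebraically closed of characteristic $\ell \neq 2$;
\item $B$ is smooth and $B'$ is connected;
\item $n \geq 4$ is a power of a prime $p$;
\item the monodromy group of $B' \rightarrow B$ is contained in the alternating group $A_n$.
\end{itemize}
\end{Assumption}

If $B = \A^1$ and $c$ is a coordinate, then $\pi$ is a twisted form of the function $x_1\cdots x_n + x_1 + \dots + x_n$ on $\A^n$. A transposition of two variables acts as $-1$ on the higher direct images of this function, so cohomology cannot detect a twist by even permutations. A similar sign rule occurs in Deligne's treatment of Kloosterman sums (cf. \cite[Sommes trig., \S 7]{De2}). Chow groups do detect the twist, because every point at infinity of the generic fiber of $\pi$ has degree divisible by $p$. The use of such degrees to detect cycles on affine varieties goes back to Mohan Kumar (cf. \cite{MK}), and we pass to $K_0$ by means of Euler characteristics of coherent sheaves, as in \cite{ELW}. The covers of the affine line that we need are given by trinomials of Abhyankar (cf. \cite{Ab}).

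The complex affine line has no non-trivial \'etale covers, and we do not obtain a counterexample to the original question over $\C$. We can replace the line by a surface, at the cost of one dimension and of some $3$-torsion in homology (cf. Section \ref{ExC}):

\begin{Thm}\label{Fivefold}
There is a smooth affine complex fivefold $X$ such that all groups $\widetilde H_i(X(\C),\Z)$ are finite $3$-groups and $CH^i(X)_\Q = 0$ for $i \geq 1$, while $CH^3(X)/2$ and $\widetilde K_0(X)/2$ are non-zero.
\end{Thm}

Finally, we prove that a group action rules out the phenomenon of Theorem \ref{Main} for complex fourfolds (cf. Theorems \ref{Action} and \ref{RC}):

\begin{Thm}\label{Positive}
Let $X$ be a topologically contractible smooth affine complex fourfold.
\begin{itemize}
\item[(a)] If $X$ has a non-trivial action of $\Ga$ or $\Gm$, then all vector bundles on $X$ are trivial if and only if $CH^i(X)_\Q = 0$ for $i \geq 1$.
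\item[(b)] If $X$ has a non-trivial action of $\Gm$ and a smooth projective compactification $\overline X$ with $CH_0(\overline X) = \Z$, then all vector bundles on $X$ are trivial.
\end{itemize}
\end{Thm}

The condition on $CH_0$ holds if $\overline X$ is rationally connected. The cyclic coverings branched along quasi-invariants which are studied in \cite{Sy2} carry $\Gm$-actions. In dimension $4$, Theorem \ref{Positive} therefore turns the rational results of that paper into the triviality of all vector bundles (cf. Section \ref{ExCyclic}). For complex fourfolds in general, the question remains open.

Section \ref{Background} collects the results on cohomology and vector bundles that we use. Norm-trace hypersurfaces are studied in Section \ref{Hypersurfaces}, and Theorem \ref{Positive} is proven in Section \ref{Actions}. Section \ref{Examples} contains the examples and completes the proofs of Theorems \ref{Main} and \ref{Fivefold}.

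\section{Background}\label{Background}

Throughout the paper, $k$ is an algebraically closed field of characteristic $\ell \geq 0$, the integer $m \geq 1$ is invertible in $k$, and $\Lambda = \Z/m$. We fix a primitive $m$th root of unity and omit Tate twists from \'etale cohomology.

\subsection{\'Etale cohomology}\label{Etale}

Besides smooth base change and purity, we use the following standard facts (cf. \cite[Chapter VI]{Mi} and, for the last one, \cite[Th. finitude, Th\'eor\`eme 1.9]{De2}):
\begin{itemize}
\item[(E1)] If $\mathcal F$ is a sheaf of $\Lambda$-modules on a $k$-scheme $S$ and $pr: \A^r \times S \rightarrow S$ is the projection, then $\mathcal F \rightarrow Rpr_*pr^*\mathcal F$ is an isomorphism.
\item[(E2)] For every sheaf $\mathcal F$ of $\Lambda$-modules on $\A^1_k$, one has $H^i_{\et}(\A^1_k,\mathcal F) = 0$ for $i \geq 2$.
\item[(E3)] If $f: Y \rightarrow S$ is a morphism of $k$-varieties, then over a dense open subset of $S$ the sheaves $R^jf_*\Lambda$ are locally constant with finite stalks and their formation commutes with arbitrary base change.
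\end{itemize}
We also use that connected \'etale Galois covers of degree invertible in $k$ are trivial over $\A^r_k$ and cyclic over $\mathbb{G}_{m,k}$.

\subsection{Torsion in Chow groups}\label{Torsion}

Let $X$ be a smooth $k$-variety and let $\cH^j$ be the Zariski sheaf associated with $U \mapsto H^j_{\et}(U,\Lambda)$. By \cite{BO}, the group $H^0(X,\cH^j)$ consists of the classes in $H^j(k(X),\Lambda)$ whose residues along all prime divisors of $X$ vanish. Moreover, the spectral sequence
\[
E_2^{i,j} = H^i(X,\cH^j) \Rightarrow H^{i+j}_{\et}(X,\Lambda)
\]
satisfies $E_2^{i,j} = 0$ for $i > j$ and $E_2^{i,i} = CH^i(X)/m$.

We write $H^{i,j}(X,\Lambda)$ for motivic cohomology. These groups vanish for $i > 2j$, and $H^{2j-1,j}(X,\Lambda)$ surjects onto the $m$-torsion subgroup $CH^j(X)[m]$ (cf. \cite[Lecture 19]{MVW}). By the Beilinson--Lichtenbaum theorem (cf. \cite{V}), the motivic complex $\Lambda(j)$ is isomorphic to $\tau_{\leq j}R\epsilon_*\Lambda$, where $\epsilon$ is the morphism from the \'etale site to the Zariski site.

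\begin{Prop}\label{BlochOgus}
Let $X$ be a smooth $k$-variety with $H^i_{\et}(X,\Lambda) = 0$ for $i \geq 1$. Then
\begin{itemize}
\item[(a)] $CH^1(X)[m] = CH^2(X)[m] = 0$;
\item[(b)] $H^0(X,\cH^3)$ injects into $CH^2(X)/m$;
\item[(c)] there are surjections $H^0(X,\cH^4) \rightarrow H^{5,3}(X,\Lambda) \rightarrow CH^3(X)[m]$.
\end{itemize}
\end{Prop}

\begin{proof}
The group $H^{i,j}(X,\Lambda)$ injects into $H^i_{\et}(X,\Lambda)$ for $i \leq j+1$. So $H^{1,1}(X,\Lambda)$ and $H^{3,2}(X,\Lambda)$ vanish, which gives (a).

The only differentials that can involve $E^{0,3}$ or $E^{2,3}$ are $d_2: E_2^{0,3} \rightarrow E_2^{2,2}$ and $d_2: E_2^{0,4} \rightarrow E_2^{2,3}$. Since the abutment is zero in positive degrees, the first is injective and the second is surjective. This proves (b). The triangle $\Lambda(2) \rightarrow \Lambda(3) \rightarrow \cH^3[-3]$ and the vanishing of $H^{5,2}$ and $H^{6,2}$ identify $E_2^{2,3}$ with $H^{5,3}(X,\Lambda)$, and (c) follows.
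\end{proof}

The group $CH^d(X)$ of a smooth affine $k$-variety of dimension $d \geq 3$ is torsion-free (cf. \cite{Sr}). Together with (a), this gives:

\begin{Kor}\label{Threefolds}
Let $X$ be a smooth affine $k$-variety of dimension $\leq 3$ which is contractible away from $\ell$. Then $CH^*(X)[m] = 0$ for every $m$ invertible in $k$.
\end{Kor}

\subsection{Vector bundles over smooth affine fourfolds}

The first of the next two results combines the splitting theorems of Serre and Murthy (cf. \cite[Th\'eor\`eme 1]{S}, \cite[Theorem 3.8]{Mu}).

\begin{Thm}\label{Splitting}
Let $X$ be a smooth affine $k$-variety of dimension $d$ with $CH^d(X) = 0$. Then every vector bundle on $X$ is the direct sum of a trivial bundle and a bundle of rank $\leq d-1$.
\end{Thm}

The second is Syed's criterion \cite[Corollary 3.21]{Sy1}, combined with the isomorphism $H^2_{Nis}(X,\textbf{I}^3) \cong H^{5,3}(X,\Z/2)$ from the proof of \cite[Corollary 3.27]{Sy2}.

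\begin{Thm}\label{Criterion}
Let $X$ be a smooth affine complex fourfold. If $CH^i(X) = 0$ for $1 \leq i \leq 4$ and $H^{5,3}(X,\Z/2) = 0$, then all vector bundles on $X$ are trivial.
\end{Thm}

\section{Norm-trace hypersurfaces and their Chow groups}\label{Hypersurfaces}

In this section, $\pi: X \rightarrow B$ is a norm-trace hypersurface and the General Assumptions \ref{Assumptions} are in force. We compare $X$ with its untwisted form. Put
\[
f = x_1\cdots x_n + x_1 + \dots + x_n : \A^n \rightarrow \A^1,
\]
\[
W = \{(x,b) \in \A^n \times B \mid f(x) = c(b)\},
\]
and let $w: W \rightarrow B$ be the projection. The symmetric group $S_n$ acts on the $B$-scheme $W$ by permuting the $x_i$.

Let $P \rightarrow B$ be the Galois closure of $B' \rightarrow B$, with group $G \subset A_n$. The pullback of $B'$ to $P$ is a disjoint union of $n$ copies of $P$. Hence $E \times_B P \cong \A^n \times P$, with $N$ and $\Tr$ corresponding to the product and the sum of the coordinates. We obtain an isomorphism
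\[
\widetilde X := X \times_B P \cong W \times_B P.
\]
The group $S_n \times G$ acts on the right-hand side. The quotient of $\widetilde X$ by $1 \times G$ is $W$, and its quotient by the diagonal copy of $G$ is $X$. In particular, $X$ is smooth if and only if $W$ is.

\begin{Lem}\label{Transposition}
Let $\tau \in S_n$ be a transposition. Then $W/\tau \cong \A^{n-1} \times B$ as $B$-schemes.
\end{Lem}

\begin{proof}
We may assume that $\tau = (12)$. The quotient $\A^n/\tau$ has coordinates $y = x_1+x_2$, $z = x_1x_2$ and $x_3,\dots,x_n$. The equation of $W/\tau$ is
\[
y = c - zx_3\cdots x_n - (x_3 + \dots + x_n),
\]
so we can eliminate $y$.
\end{proof}

\begin{Prop}\label{Comparison}
There are isomorphisms
\begin{itemize}
\item[(a)] $R^j\pi_*\Lambda \cong R^jw_*\Lambda$ for all $j \geq 0$, and both sheaves equal $\Lambda$ for $j = 0$;
\item[(b)] $CH^i(X)_\Q \cong CH^i(W)_\Q$ for all $i \geq 0$.
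\end{itemize}
\end{Prop}

\begin{proof}
(a) We first show that $A_n$ acts trivially on $R^jw_*\Lambda$. For any constant $\gamma$, the polynomial $f - \gamma$ has degree $1$ in $x_n$, with coprime coefficients $1 + x_1\cdots x_{n-1}$ and $x_1 + \dots + x_{n-1} - \gamma$. So $w$ is flat with geometrically irreducible fibers, and $w_*\Lambda = \Lambda$.

Now let $j \geq 1$, let $\tau$ be a transposition, and factor $w$ as
\[
W \xrightarrow{\ q\ } W/\tau \xrightarrow{\ \overline w\ } B.
\]
As $q$ is finite, $R^jw_*\Lambda = R^j\overline w_*(q_*\Lambda)$. As $\tau$ acts transitively on the geometric fibers of $q$, the subsheaf of $\tau$-invariants in $q_*\Lambda$ is $\Lambda$. The endomorphism $1+\tau$ of $q_*\Lambda$ factors through this subsheaf. By Lemma \ref{Transposition} and (E1), we have $R^j\overline w_*\Lambda = 0$. Hence $\tau$ acts as $-1$ on $R^jw_*\Lambda$, and even permutations act as the identity.

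By \'etale base change, the sheaves $R^j\pi_*\Lambda$ and $R^jw_*\Lambda$ have the same pullback to $P$, namely the $j$th direct image along $\widetilde X \rightarrow P$. The two descent data on this pullback differ by the action of $G \subset A_n$ on the factor $W$. We have just seen that this action is trivial, so the two sheaves are isomorphic.

(b) The rational Chow groups of a quotient by a finite group are the invariants in the rational Chow groups (cf. \cite[Example 1.7.6]{Fu}). Put $M = CH^i(\widetilde X)_\Q$ and let $I \subset M$ be the image of $CH^i(P)_\Q$. The group $S_n$ acts trivially on $I$. For each transposition $\tau$ we have $\widetilde X/\tau \cong \A^{n-1} \times P$, so $M^\tau = I$ by homotopy invariance, and $\tau$ acts as $-1$ on $M/I$. The finite group $A_n$ thus acts trivially on $I$ and on $M/I$, and therefore on the $\Q$-vector space $M$. It follows that $1 \times G$ and the diagonal copy of $G$ have the same invariants in $M$.
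\end{proof}

The next proposition detects the twist integrally.

\begin{Prop}\label{Index}
Assume that $X$ is smooth and that the generic fiber $V$ of $\pi$ has a rational point. Let $\Gamma \subset X$ be the closure of this point. Then there are homomorphisms
\[
CH^{n-1}(X) \rightarrow \Z/p \qquad \text{and} \qquad K_0(X) \rightarrow \Z/p
\]
which send $[\Gamma]$ and $[\mathcal O_\Gamma]$ to $1$. In particular, $X$ carries a vector bundle which is not stably trivial.
\end{Prop}

\begin{proof}
Put $K = k(B)$ and $L = k(B')$. The variety $V$ is open in the projective $K$-hypersurface
\[
\overline V = \{N(x) + z^{n-1}\Tr(x) = cz^n\} \subset \mathbb P(L \oplus K),
\]
and its complement is $D = \{z = N(x) = 0\}$.

Let $T \subset D$ be an integral closed subscheme and let $K'$ be the algebraic closure of $K$ in its function field $K(T)$. We claim that $p$ divides $[K':K]$. The generic point of $T$ yields a non-zero element of norm $0$ in $L \otimes_K K(T)$, so this algebra is not a field. Thus the minimal polynomial of a primitive element of $L/K$ is reducible over $K(T)$. The coefficients of its monic factors are algebraic over $K$, so it is already reducible over $K'$. This is impossible if $[K':K]$ is coprime to $[L:K] = n$. Since $n$ is a power of $p$, the claim follows.

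In particular, all closed points of $D$ have degree divisible by $p$. By the localization sequence, the degree map of $\overline V$ induces a homomorphism $CH_0(V) \rightarrow \Z/p$. We compose it with the restriction $CH^{n-1}(X) \rightarrow CH_0(V)$.

By induction on the dimension of supports, the Grothendieck group $G_0(D)$ of coherent sheaves is generated by the classes $[\nu_*\mathcal O_{\widetilde T}]$, where $\nu: \widetilde T \rightarrow T$ is the normalization of an integral closed subscheme of $D$. The field $K'$ attached to $T$ lies in $H^0(\widetilde T,\mathcal O_{\widetilde T})$, because $\widetilde T$ is normal. Hence every $H^i(\widetilde T,\mathcal O_{\widetilde T})$ is a $K'$-vector space, and its dimension over $K$ is divisible by $p$. By the exact sequence
\[
G_0(D) \rightarrow G_0(\overline V) \rightarrow G_0(V) \rightarrow 0,
\]
the Euler characteristic on $\overline V$ induces a homomorphism $G_0(V) \rightarrow \Z/p$. We compose it with the restriction $K_0(X) = G_0(X) \rightarrow G_0(V)$.

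A rational point has degree $1$ and Euler characteristic $1$, so both homomorphisms have the required value. Finally, $[\mathcal O_\Gamma]$ is a non-zero class of rank $0$, so $K_0(X)$ is not generated by the trivial line bundle.
\end{proof}

It remains to control fundamental groups.

\begin{Lem}\label{Fiber}
Let $\Omega \supset k$ be an algebraically closed field and let $\gamma \in \Omega$ be such that $Z = \{f = \gamma\} \subset \A^n_\Omega$ is smooth. Then every connected \'etale Galois cover $Z' \rightarrow Z$ whose degree $d$ is invertible in $k$ is trivial.
\end{Lem}

\begin{proof}
Put
\[
a = x_3\cdots x_n, \quad b = x_3 + \dots + x_n - \gamma, \quad u = 1 + ax_1, \quad v = 1 + ax_2.
\]
On $\{a \neq 0\}$, the equation of $Z$ is equivalent to $uv = 1 - ab$. So the generic fiber of the projection $(x_3,\dots,x_n): Z \rightarrow \A^{n-2}$ is $\Gm$ over $F = \Omega(x_3,\dots,x_n)$, with coordinate $u$. The projection has the section $x_1 = 0$, $x_2 = -b$, along which $u = 1$.

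This section is an affine space, so it lifts to $Z'$. The generic fiber of $Z' \rightarrow \A^{n-2}$ is connected and has a rational point, and is therefore geometrically connected. It follows that the Galois group is cyclic. By Kummer theory, the function field of $Z'$ is obtained by adjoining a $d$th root of $\lambda u^j$, where $\lambda \in F^\times$ and $j$ is coprime to $d$. The rational point above $u = 1$ shows that $\lambda$ is a $d$th power. As $Z' \rightarrow Z$ is \'etale, we conclude that $d$ divides the order of $u$ along every prime divisor of $Z$.

The open subset $\{av \neq 0\}$ of $Z$ is the product of $\{a \neq 0\} \subset \A^{n-2}$ and a copy of $\Gm$ with coordinate $v$. On it, $u = (1-ab)/v$. The polynomial $1-ab$ is non-constant and has no zero with $a = 0$. A repeated irreducible factor of it would divide
\[
\partial(1-ab)/\partial x_3 = -x_4\cdots x_n\,(b + x_3).
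\]
But as $n \geq 4$, each of the linear polynomials $x_4,\dots,x_n$ and $b + x_3$ has a zero with $a = 0$. So $1-ab$ is square-free, and $u$ has order $1$ along some prime divisor. Hence $d = 1$.
\end{proof}

\begin{Thm}\label{Line}
Assume that
\begin{itemize}
\item[(i)] $B = \A^1$ and $c$ is a coordinate on $B$;
\item[(ii)] there is an element $\xi \in \mathcal O(B')$ with $N(\xi) + \Tr(\xi) = c$.
\end{itemize}
Let $\Gamma \subset X$ be the section of $\pi$ defined by $\xi$. Then
\begin{itemize}
\item[(a)] $X$ is a smooth affine variety of dimension $n$ which is contractible away from $\ell$;
\item[(b)] $CH^i(X)_\Q = 0$ for $i \geq 1$;
\item[(c)] $[\Gamma] \in CH^{n-1}(X)$ and $[\mathcal O_\Gamma] \in K_0(X)$ are not divisible by $p$;
\item[(d)] $X$ carries a vector bundle of rank $n-1$ which is not stably trivial.
\end{itemize}
\end{Thm}

\begin{proof}
By (i), we have $W = \A^n$ and $w = f$. So $X$ is smooth of dimension $n$. Statement (b) follows from Proposition \ref{Comparison}(b), and (c) follows from Proposition \ref{Index}. The group $CH^n(X)$ is torsion by (b) and torsion-free by \cite{Sr}. So Proposition \ref{Index} and Theorem \ref{Splitting} give (d).

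By (E2), the Leray spectral sequences of $\pi$ and $f$ have only two non-zero columns, and both degenerate at $E_2$. By Proposition \ref{Comparison}(a), their $E_2$-terms are isomorphic. Since $\A^n$ has the cohomology of a point, so does $X$.

Now let $X' \rightarrow X$ be a connected \'etale Galois cover whose degree is invertible in $k$. The curve $\Gamma \cong \A^1$ lifts to $X'$. The generic fiber of $X' \rightarrow B$ is thus connected with a rational point, and hence geometrically connected. It therefore gives a connected Galois cover, of the same degree, of the geometric generic fiber of $\pi$, which is isomorphic to the geometric generic fiber of $f$. This fiber is smooth, because the critical points of $f$ are the finitely many points $(x,\dots,x)$ with $x^{n-1} = -1$. By Lemma \ref{Fiber}, the degree is $1$. This proves (a).
\end{proof}

\section{Contractible fourfolds with a group action}\label{Actions}

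In this section $k = \C$. By Proposition \ref{BlochOgus}(c), torsion in $CH^3$ of a contractible fourfold comes from classes in $H^0(X,\cH^4)$. A group action allows us to lower their degree.

\begin{Lem}\label{Unramified}
Let $X$ be a smooth affine complex fourfold. Assume that
\begin{itemize}
\item[(a)] $X$ has a non-trivial $\Ga$-action, or that
\item[(b)] $X$ has a non-trivial $\Gm$-action and $H^0(X,\cH^3) = 0$.
\end{itemize}
Then $H^0(X,\cH^4) = 0$.
\end{Lem}

\begin{proof}
The field $F \subset \C(X)$ of invariant rational functions has transcendence degree $3$ over $\C$, so $H^4(F,\Lambda) = 0$. Let $\alpha \in H^0(X,\cH^4)$.

In case (a), $X$ contains an open cylinder $U \times \A^1$ with $\C(U) = F$. The class $\alpha$ is unramified on $\A^1_F$. It therefore comes from $H^4(F,\Lambda)$ and is zero.

In case (b), we may assume that the action is faithful. Then some quotient $t$ of two homogeneous regular functions has weight $1$. Inverting both functions gives an open subset $U \times \Gm$ of $X$ with $\C(U) = F$, where $t$ is the coordinate on $\Gm$. As $\alpha$ is unramified on $\mathbb{G}_{m,F}$ and $H^4(F,\Lambda) = 0$, we have $\alpha = (t) \cup \beta$ for some $\beta \in H^3(F,\Lambda)$.

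Let $\mu, pr: \Gm \times X \rightarrow X$ be the action and the projection, and let $\lambda$ be the coordinate on the first factor. Since $\mu^*t = \lambda t$ and $\mu^*\beta = pr^*\beta$, the class
\[
\mu^*\alpha - pr^*\alpha = (\lambda) \cup pr^*\beta
\]
is unramified on $\Gm \times X$. For a prime divisor $D \subset X$, its residue along $\Gm \times D$ is $\pm(\lambda) \cup \partial_D\beta$. This residue vanishes, and taking a further residue at $\lambda = 0$ gives $\partial_D\beta = 0$. So the image of $\beta$ in $H^3(\C(X),\Lambda)$ lies in $H^0(X,\cH^3) = 0$. Hence $\alpha = 0$.
\end{proof}

\begin{Thm}\label{Action}
Let $X$ be a topologically contractible smooth affine complex fourfold with a non-trivial action of $\Ga$ or $\Gm$. Then all vector bundles on $X$ are trivial if and only if $CH^i(X)_\Q = 0$ for $i \geq 1$.
\end{Thm}

\begin{proof}
The condition is necessary because $K_0(X) \otimes \Q \cong CH^*(X)_\Q$. Assume that it holds. Then $CH^1(X) = CH^2(X) = 0$ by Proposition \ref{BlochOgus}(a), and $CH^4(X) = 0$ by \cite{Sr}. For every $m$, Proposition \ref{BlochOgus}(b) now gives $H^0(X,\cH^3) = 0$, and Lemma \ref{Unramified} gives $H^0(X,\cH^4) = 0$. By Proposition \ref{BlochOgus}(c), the group $H^{5,3}(X,\Z/2)$ vanishes and the torsion group $CH^3(X)$ is zero. We conclude by Theorem \ref{Criterion}.
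\end{proof}

For $\Gm$-actions, the rational condition follows from a birational one. In codimension $2$ we use the method of Bloch and Srinivas; the corresponding statement for threefolds is proven in \cite{LR}.

\begin{Thm}\label{RC}
Let $X$ be a topologically contractible smooth affine complex fourfold with a non-trivial $\Gm$-action. Assume that $X$ has a smooth projective compactification $\overline X$ with $CH_0(\overline X) = \Z$. Then all vector bundles on $X$ are trivial.
\end{Thm}

\begin{proof}
By Theorem \ref{Action}, it suffices to prove that $CH^i(X)_\Q = 0$ for $1 \leq i \leq 4$. The condition on $CH_0$ is a stable birational invariant of smooth projective varieties. So we may assume that $\overline X \setminus X$ is a simple normal crossings divisor with components $D_j$. The condition also implies:
\begin{itemize}
\item[$(\ast)$] if $Y$ is a non-complete quasi-projective variety which is stably birational to $X$, then $CH_0(Y) = 0$.
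\end{itemize}
Indeed, $CH_0(Y)$ is a quotient of $CH_0(\widetilde Y)$ for a resolution $\widetilde Y \rightarrow Y$, and on a smooth compactification of $\widetilde Y$ every point is rationally equivalent to a point of the boundary. In particular, $CH^4(X) = 0$.

As $X$ is contractible, the Gysin maps $\bigoplus_j H^{r-2}(D_j,\Q) \rightarrow H^r(\overline X,\Q)$ are surjective for $r \geq 1$ (cf. \cite[Corollaire 8.2.8]{De1}). The cases $r = 1,2$ show that $CH^1(\overline X)_\Q$ is spanned by the $D_j$, so $CH^1(X)_\Q = 0$.

Let $z \in CH^2(\overline X)$. We use the case $r = 4$, the semisimplicity of polarizable Hodge structures and the Lefschetz theorem on $(1,1)$-classes. They show that $z$ becomes homologically trivial after we multiply it by a positive integer and subtract a cycle supported on the boundary. By the case $r = 3$, the product of the $\mathrm{Pic}^0(D_j)$ surjects onto the intermediate Jacobian $J^2(\overline X)$. So we may also assume that the Abel--Jacobi invariant of $z$ vanishes. Since $CH_0(\overline X) = \Z$, such a cycle is torsion (cf. \cite[Theorem 1]{BS}). Thus $CH^2(X)_\Q = 0$.

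It remains to treat $CH^3(X) = CH_1(X)$. Write $\mathcal O(X) = \bigoplus_{j \in \Z} R_j$ for the weight decomposition and let $F \subset X$ be the smooth fixed locus. For each prime $q$, it equals the fixed locus of $\mu_{q^e}$ for large $e$. So $F$ is $\Z$-acyclic by Smith theory; in particular it is non-empty and connected. Let $X_+$ (resp. $X_-$) be the common zero locus of the $R_j$ with $j > 0$ (resp. $j < 0$). By \cite{BB}, these are Zariski locally trivial bundles of affine spaces over $F$, whose ranks satisfy $r_+ + r_- + \dim F = 4$. After inverting the action, we may assume that $r_+ \geq r_-$.

If $r_- = 0$, then $X = X_+$ and $CH^3(X)$ is a quotient of $CH^3(F)$. This group vanishes, trivially if $\dim F < 3$ and by $(\ast)$ if $\dim F = 3$.

Now suppose that $r_- \geq 1$, so that weights of both signs occur. The group $CH_1(X_+)$ is a quotient of $CH_{1-r_+}(F)$, which vanishes if $r_+ \geq 2$. If $r_+ = 1$, then $F$ is a $\Z$-acyclic smooth affine surface. Such a surface is rational by \cite{GS}, so $CH_0(F) = 0$. In both cases $CH_1(X_+) = 0$, and hence $CH_1(X) \cong CH_1(X')$ for $X' = X \setminus X_+$.

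The action on $X'$ is proper, with geometric quotient $Y = \Proj \bigoplus_{j \geq 0} R_j$. The equivariant Chow group $CH_1^{\Gm}(X')$ surjects onto $CH_1(X')$, because pullback along a $\Gm$-torsor is surjective on Chow groups. Furthermore, $CH_1^{\Gm}(X')_\Q \cong CH_0(Y)_\Q$ by \cite[Theorem 3]{EG}. The variety $X$ is birational to $Y \times \mathbb P^1$, and $Y$ is not complete because $R_0 \neq \C$. So $CH_0(Y) = 0$ by $(\ast)$, and therefore $CH^3(X)_\Q = 0$.
\end{proof}

\section{Examples}\label{Examples}

\subsection{Hypersurfaces in odd characteristic}\label{ExOdd}

Let $\ell$ be an odd prime and let $n \geq 4$ be a prime power with $n \equiv 1 \pmod \ell$, for instance $n = 2^{\ell-1}$. Let $B$ be the affine line with coordinate $s$ and define $B'$ by
\[
\mathcal O(B') = k[s][t]/(t^n - st + 1) = k[t,t^{-1}].
\]
The morphism $B' \rightarrow B$ is finite of degree $n$ and is given by $s = t^{n-1} + t^{-1}$. It is \'etale because $ds/dt = -t^{-2}$. Its monodromy lies in $A_n$, since $\A^1$ has no connected \'etale double cover in odd characteristic. So the General Assumptions \ref{Assumptions} hold.

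For $\xi = t+1$ one has $N(\xi) = 1 + (-1)^n(s+1)$ and $\Tr(\xi) = n = 1$. Hence
\[
c := N(\xi) + \Tr(\xi) = 2 + (-1)^n(s+1)
\]
is a coordinate on $B$, and Theorem \ref{Line} applies. We obtain a smooth hypersurface in $\A^{n+1}$, defined over $\mathbb F_\ell$, which is contractible away from $\ell$ and carries a vector bundle that is not stably trivial.

\subsection{A fourfold in characteristic $3$}\label{Ex3}

Take $\ell = 3$ and $n = 4$ in the previous example. Then $c = s$. For an element $x = x_0 + x_1t + x_2t^2 + x_3t^3$, the norm $N(x)$ is the resultant of $t^4 - st + 1$ and $x$, while $\Tr(x) = 4x_0 + 3sx_3 = x_0$. So $X$ is the hypersurface of Theorem \ref{Main}, and $\xi = 1+t$ defines the line in its statement. Theorem \ref{Main} is thus a special case of Theorem \ref{Line}.

\subsection{A complex fivefold}\label{ExC}

We now prove Theorem \ref{Fivefold}. Let $k = \C$ and $n = 4$, and let $m$ be prime to $3$. Outside a finite subset of $\A^1$, the polynomial $f$ is smooth and topologically a locally trivial fibration. The conclusion of (E3) holds there for all $m$. Choose two distinct points $a_0,a_1$ outside this subset, put $h = (s-a_0)(s-a_1)$, and let
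\[
B = \{y^3 = h + h^2z\} \subset \A^3, \qquad c = s.
\]
The surface $B$ is smooth. Over $\{h \neq 0\}$, the morphism $s: B \rightarrow \A^1$ is a trivial $\A^1$-bundle with fiber coordinate $y$. Its fiber over $a_i$ is an affine line of multiplicity $3$.

Let $C \rightarrow \A^1$ be the connected cover of degree $4$ which is branched only over $a_0$ and $a_1$, with local monodromies $(123)$ and $(234)$. Its monodromy group is $A_4$. Let $B'$ be the normalization of $B$ in the field $\C(C)(y)$. The ramification indices of $C$ divide the multiplicities of the two special fibers. So $B' \rightarrow B$ is \'etale, by Abhyankar's lemma and purity of the branch locus. Let $X$ be the norm-trace hypersurface of $(B',s)$. Over each point of $\A^1$ one of the morphisms $f$ and $s$ is smooth, so $W = \A^4 \times_{\A^1} B$ and $X$ are smooth affine of dimension $5$.

\emph{Cohomology.} Put $\mathcal F^j = R^jf_*\Lambda$. Proposition \ref{Comparison}(a) gives $R^j\pi_*\Lambda \cong R^jw_*\Lambda \cong s^*\mathcal F^j$. The second isomorphism is smooth base change over $\{h \neq 0\}$ and follows from the choice of $a_i$ near $a_i$.

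We claim that $\mathcal F^j \rightarrow Rs_*s^*\mathcal F^j$ is an isomorphism. Over $\{h \neq 0\}$ this is (E1). Over the henselization $S$ of $\A^1$ at $a_i$, the sheaf $\mathcal F^j$ is constant, say with value $M$. By (E1), the generic fiber of $B \times_{\A^1} S \rightarrow S$ has cohomology $M$ in degrees $0$ and $1$ and no other cohomology. The reduced special fiber is $\A^1$. In the Gysin sequence, the residue map from $H^1$ of the generic fiber to $H^0(\A^1,M)$ is multiplication by $3$, which is bijective. So $B \times_{\A^1} S$ has the cohomology of a point, and the claim follows.

Consequently $H^i_{\et}(B,R^j\pi_*\Lambda) \cong H^i_{\et}(\A^1,\mathcal F^j)$. As in the proof of Theorem \ref{Line}, this group vanishes unless $i = j = 0$. Hence $X$ is $\Z/m$-acyclic for all $m$ prime to $3$. Its reduced integral homology groups are finitely generated, so they are finite $3$-groups.

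\emph{Chow groups.} The flat morphism $W \rightarrow \A^4$ is a trivial $\A^1$-bundle outside $Z = f^{-1}(\{a_0,a_1\})$, and the preimage of $Z$ is $Z \times \A^1$ with multiplicity $3$. By localization and homotopy invariance, the pullback $CH^*(\A^4)_\Q \rightarrow CH^*(W)_\Q$ is surjective. Proposition \ref{Comparison}(b) now gives $CH^i(X)_\Q = 0$ for $i \geq 1$.

The generic fiber of $\pi$ is the base change to $\C(s)(y)$ of the hypersurface $V_0 = \{N + \Tr = s\}$ attached to the extension $\C(C)/\C(s)$. Since $f$ has degree $1$ in $x_4$, the variety $V_0$ is geometrically rational. By \cite{GHS} and \cite[Theorem IV.6.10]{Ko}, rational points are Zariski dense on a smooth projective model of $V_0$, so $V_0$ has a rational point. Proposition \ref{Index} shows that $CH^3(X)/2$ and $\widetilde K_0(X)/2$ are non-zero. This proves Theorem \ref{Fivefold}.

\subsection{Cyclic coverings of dimension $4$}\label{ExCyclic}

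Let $Y$ be a smooth affine complex fourfold with a $\Gm$-action and let $g \in \mathcal O(Y)$ be a quasi-invariant of weight $d$ with smooth zero scheme. For an integer $e \geq 2$ coprime to $d$, consider the cyclic covering
\[
Y_e = \{u^e = g\} \subset Y \times \A^1.
\]
Sufficient conditions for $Y_e$ to be topologically contractible can be found in \cite[\S 5]{Z}.

\begin{Kor}\label{Cyclic}
Assume that $Y_e$ is topologically contractible and that $CH^i(Y)_\Q = 0$ for $i \geq 1$. Then all vector bundles on $Y_e$ are trivial.
\end{Kor}

\begin{proof}
The formula $\lambda \cdot (y,u) = (\lambda^e \cdot y, \lambda^d u)$ defines a non-trivial $\Gm$-action on $Y_e$, and $CH^i(Y_e)_\Q \cong CH^i(Y)_\Q$ by \cite[Theorem 3.19]{Sy2}. Now apply Theorem \ref{Action}.
\end{proof}

In contrast to \cite[Theorem 3.33]{Sy2}, the covering need not be bicyclic, and nothing is assumed about the Chow groups of the branch divisor. For example, \cite[Section 4.3]{Sy2} proves that certain contractible fourfolds
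\[
x + x^nz^{\alpha_0} + y_1^{\alpha_1} + y_2^{\alpha_2} + y_3^{\alpha_3} = 0
\]
have the rational Chow groups of a point. By Corollary \ref{Cyclic}, all vector bundles on them are trivial.

\end{document}
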